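# Storage-free relay chains with nitrogen-vacancy centers: Overcoming the limitations of a single heralding station

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-photon scheme beats the secret-key capacity of direct transmission without storing any qubit. With near-term nitrogen-vacancy (NV) centers it was predicted to do so by a factor of 7, a factor limited by the dark-count probability $p$. Here we determine how far passive, storage-free schemes can go. We analyze a chain of $n$ heralding stations fed by single-photon emitters and derive its key rate in closed form. The rate scales as the square root of the transmissivity for every $n$, and it exceeds the capacity by a factor of order $p^{-n}$. We prove that this order is optimal for all sources and adaptive protocols when the stations are roughly centered, and optimal up to logarithms otherwise. We also prove that, at high loss, a beam splitter with two threshold detectors never achieves more than 27% of the single-repeater bound. With the original NV parameters and a calibrated spin readout, the factor of 7 becomes 45 with one station and $8.6\times10^6$ with seven. The latter is beyond every twin-field protocol that uses the same detectors, although its absolute rate is too small for an experiment.

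## I. Introduction

Two distant parties can generate a secret key by exchanging photons, but a long fiber absorbs almost all of them. Over a fiber of transmissivity $\eta$, no direct protocol yields more than

$$C=-\log_2(1-\eta)\tag{1}$$

secret bits per optical mode [2]. Rozpędek *et al.* [1] used this capacity to assess NV-based repeaters. They found that the single-photon scheme [3], with one heralding station and no storage, exceeds it by a factor of 7 at 9.2 km.

The same station underlies twin-field quantum key distribution (QKD) [4,5], which has since reached 1000 km of fiber [6]. Its rate scales as $\sqrt\eta$ until dark counts take over. The limit usually quoted for such protocols is the single-repeater bound $-\log_2(1-\sqrt\eta)$ [7], which allows the station a perfect quantum memory.

Quantum relays extend the range by adding sources and stations [8]. Li *et al.* placed an entangled coherent-state source between two twin-field stations [9]. Zou *et al.* built a two-station relay around a split single photon and proposed it as a scalable module [10]. The same link appears in an earlier memory-based repeater [11]. Higher rates are possible with large photonic cluster states [12], or with switches, optical buffers and feedforward [13].

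In this work we stay with passive optics. The chain we study has the layout of Refs. [10,11], and its post-processing combines odd-parity pairing [14] with advantage distillation [15]. Our contributions are the following.

1. We derive a key rate for any number $n$ of stations, including losses, dark counts and phase noise.
2. We prove a matching upper bound. The best advantage over $C$ is of order $p^{-n}$, and Ref. [1] and twin-field QKD are the case $n=1$.
3. We prove a limit for one station that lies a factor of 3.7 below the single-repeater bound. We then show that the NV chain achieves an advantage that no such station can.

Sections II and III describe the scheme and its noise model, and Sec. IV gives its rate. Section V introduces the benchmarks and Sec. VI presents the results. The proofs are in the appendixes. All numbers are evaluated from closed formulas, without simulation.

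## II. The relay scheme

### Setup and scheme

Alice and Bob are separated by $n$ stations. Each station is a balanced beam splitter with two threshold detectors. One NV center sits between each pair of neighboring stations. The stations and the intermediate emitters are untrusted.

1. In a key round, Alice prepares her spin in the bright state $|{\uparrow}\rangle$ with probability $q_A$ (bit 1) and in the dark state $|{\downarrow}\rangle$ otherwise (bit 0). She then excites it. Bob does the same with $q_B$. In a vanishing fraction of test rounds they prepare $\sqrt{1-q}\,|{\downarrow}\rangle|0\rangle+\sqrt q\,|{\uparrow}\rangle|1\rangle$ and measure the spin in the $X$ or $Y$ basis.
2. Each intermediate NV center emits one photon, which a balanced beam splitter divides between the two neighboring stations.
3. The round is kept if exactly one detector clicks at every station.
4. Alice randomly forms as many pairs as possible from one of her 0-rounds and one of her 1-rounds. She announces each pair in time order. Bob keeps a pair if his two bits differ.
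5. They group $b$ kept pairs into a block. Alice announces her $2b$ bits up to a global flip. Bob keeps the block if his bits show the same pattern up to a global flip. Her first bit is the raw bit, and the complement of his first bit is his guess.
6. They perform error correction and privacy amplification.

The $n$ clicks require $n$ photons, and the intermediate nodes supply only $n-1$. Either Alice's photon arrives and all the others travel right, or Bob's arrives and all the others travel left. These two alternatives interfere. Each crosses only half of the $2n$ fiber arms, which gives the $\sqrt\eta$ scaling. Each click, however, competes with dark counts after a single arm.

## III. NV implementation

We use the noise model of Ref. [1]. Collection, emission into the zero-phonon line, detection and the time window $t_w$ combine into one efficiency,

$$a=p_{\rm ce}\,p_{\rm zpl}\,p_{\rm det}\,e^{-t_{\rm off}/\tau}\big(1-e^{-t_w/\tau}\big).$$

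Each detector has a dark count with probability $p=1-e^{-d\,t_w}$.

The relative phase at each station has an independent von Mises distribution of width $\Delta\phi$. This multiplies the coherence by $V_\phi=I_1(\Delta\phi^{-2})/I_0(\Delta\phi^{-2})$ per station. Dephasing during emission multiplies it by $2F_{\rm prep}-1$ at each end node. It has no effect at the intermediate nodes, which emit from a spin eigenstate. All of this loss and noise is attributed to the eavesdropper.

The spin is read out only in test rounds, where depolarization lowers the observed correlation by $F_m^2$. Alice and Bob can use this *raw* correlation, which underestimates the coherence. If their readout is *calibrated*, they can divide the factor out. The certified visibility is

$$V_{\rm cal}=(2F_{\rm prep}-1)^2V_\phi^{\,n},\qquad V_{\rm raw}=F_m^2V_{\rm cal}.\tag{2}$$

We place the nodes so that a photon is detected at a given neighboring station with probability $x$, the same for all arms. The two outer fibers then have transmissivity $x/a$ and the $2n-2$ inner ones have $2x/a$. Hence

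$$x^n=2(a/2)^n\sqrt\eta .\tag{3}$$

We assume $p\le x<a/2$ and write $\nu=2p/x$.

## IV. Calculation of the secret-key rate

We work in the asymptotic limit against collective attacks. A round uses one mode per arm. The rate per round is therefore $R=Yr$, where $Y$ is the yield of raw bits and $r$ is the secret-key fraction.

### A. Yield

A key round is equivalent to an ideal $Z$ measurement on the spin of the entangled test state. Let $w_{ij}$ be the probability that a round is kept with bits $i$ for Alice and $j$ for Bob. Let $\zeta$ be the real part of the $|01\rangle\langle10|$ element of the same unnormalized two-spin state, after Bob corrects the sign set by the click pattern. The test rounds estimate it through $\langle XX+YY\rangle=4\zeta$. Define

$$\lambda=\frac{w_{00}w_{11}}{w_{01}w_{10}},\qquad v=\frac{\zeta}{\sqrt{w_{01}w_{10}}},\qquad W_i=w_{i0}+w_{i1}.$$

Steps 4 and 5 then give

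$$Y=\frac{w_{01}w_{10}}{\max(W_0,W_1)}\;\frac{1+\lambda^b}{b\,(1+\lambda)^{b-1}}.\tag{4}$$

### B. Secret-key fraction

Let $h$ be the binary entropy, and set

$$f(u)=1-h\Big(\frac{1-u}{2}\Big),\qquad g(y)=(1+y)\log_2(1+y)-y\log_2y .$$

For any collective attack with the above statistics,

$$r\ge\frac{f(v^{2b})-g(\lambda^b)}{1+\lambda^b}.\tag{5}$$

Equations (4) and (5) are proved in Appendix B. In the chain, the accumulated effect of dark counts is described by one polynomial,

$$c=\sum_{j=0}^n\binom{n+j}{2j}\nu^j\le\cosh\big[(n+\tfrac12)\sqrt\nu\,\big].\tag{6}$$

**Result 1.** Set $\bar\lambda=1-(1-2p)^n/c^2$, $\bar v=V/c$ and

$$\Phi=\frac{f(\bar v^{2b})-g(\bar\lambda^b)}{b\,(1+\bar\lambda)^{b-1}} .$$

If $\Phi>0$, the emission probabilities given in Appendix A achieve

$$R\ge\frac{2(1-2x)^{3n}(a/2)^n}{(1+\sqrt{n+2})^2}\;\Phi\,\sqrt\eta .\tag{7}$$

Since $C\le\eta/[(1-\eta)\ln2]$, it follows that

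$$\frac RC\ge(1-\eta)(1-2x)^{3n}\,\frac{4\ln2\;\Phi}{(1+\sqrt{n+2})^2}\left(\frac{a^2\nu}{8p}\right)^{n}.\tag{8}$$

## V. Assessing the performance of storage-free schemes

We compare our scheme with all *passive chains*, defined as follows.

- Each station is a beam splitter of any ratio, followed by two threshold detectors with dark-count probability $p$.
- The transmissivity of an arm is that of its fiber times the detector efficiency $p_{\rm det}$.
- Each intermediate source independently emits an arbitrary two-mode state and keeps no quantum system. The state may depend on earlier announcements.
- Alice and Bob have unlimited energy, quantum memories and two-way classical communication.

Let $K$ be the highest secret-key rate per round of such a chain.

**The first benchmark** is the capacity $C$ of Eq. (1).

**The second benchmark** limits every chain with one station. This includes all twin-field protocols with threshold detectors.

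**Result 2.** Let $n=1$, and let $t$ be the larger of the two arm transmissivities. If $t\le10^{-3}$, then

$$K\le\frac{0.27\,t}{\ln2}<0.39\,t .\tag{9}$$

For all arm lengths,

$$K/C\le\max\{1001,\ 0.27\,p_{\rm det}^2/p\}.\tag{10}$$

For a centered station $t\le\sqrt\eta$, so Eq. (9) is at most 27% of the single-repeater bound. No choice of source or post-processing can close this gap.

**The third benchmark** covers any number of stations.

**Result 3.** If some arm has transmissivity at most $p$, then $K=0$. Otherwise, let $t_j$ be the larger arm transmissivity at station $j$. Then

$$K\le\log_2\Big(1+\prod_{j=1}^n4t_j\big[5+4\ln(t_j/p)\big]\Big).\tag{11}$$

Consequently $K/C\le\{4[5+4\ln(1/p)]/p\}^n$. If the two arms of every station differ by at most a factor of 2, then

$$K/C\le(40/p)^n .\tag{12}$$

Under that last condition, which our scheme satisfies, $\prod_jt_j\le2^{n/2}\sqrt\eta$. For fixed $n$, the square-root scaling of Eq. (7) is then optimal up to logarithms. Results 2 and 3 are proved in Appendixes C–E.

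## VI. Results

We take the parameters of Ref. [1] unchanged:

| Parameter | Value |
|---|---|
| $p_{\rm ce}$, $p_{\rm zpl}$, $p_{\rm det}$ | 0.49, 0.46, 0.8 |
| $\tau$, $t_{\rm off}$ | 6.48 ns, 1.28 ns |
| $F_{\rm prep}$, $F_m$ | 0.99, 0.95 |
| Dark-count rate $d$ | 10 per second |
| Phase uncertainty $\Delta\phi$ | 14.3° |
| Attenuation length $L_0$ | 0.542 km |

We choose $t_w=8$ ns. This gives $a=0.10494$, $p=8.0\times10^{-8}$, $V_\phi=0.9683$ and $a^2/(8p)>17190$.

### A. Achieved secret-key rates

The next table evaluates Eqs. (7) and (8). The distance is $L=-L_0\ln\eta$. The last two columns are rounded down, and the settings are not fully optimized.

| $n$ | $b$ | Readout | $\nu$ | $c$ | $f(\bar v^{2b})$ | $g(\bar\lambda^b)$ | $L$ (km) | $R$ | $R/C$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1 | raw | 0.015 | 1.0150 | 0.3702 | 0.1923 | 10.0 | $2.5\times10^{-7}$ | 17 |
| 1 | 1 | cal. | 0.025 | 1.0250 | 0.5688 | 0.2820 | 10.5 | $2.4\times10^{-7}$ | 45 |
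| 2 | 2 | raw | 0.013 | 1.0392 | 0.1034 | 0.0490 | 18.9 | $4.2\times10^{-13}$ | $3.8\times10^2$ |
| 2 | 2 | cal. | 0.020 | 1.0604 | 0.2050 | 0.0956 | 19.8 | $3.4\times10^{-13}$ | $1.7\times10^3$ |
| 4 | 2 | raw | 0.0035 | 1.0352 | 0.0631 | 0.0413 | 31.3 | $3.7\times10^{-21}$ | $3.1\times10^4$ |
| 4 | 2 | cal. | 0.0050 | 1.0504 | 0.1296 | 0.0726 | 32.8 | $2.2\times10^{-21}$ | $3.3\times10^5$ |
| 7 | 3 | raw | 0.0012 | 1.0338 | 0.00582 | 0.00354 | 46.1 | $3.1\times10^{-32}$ | $1.8\times10^5$ |
| 7 | 3 | cal. | 0.0018 | 1.0508 | 0.01643 | 0.00980 | 49.2 | $5.0\times10^{-33}$ | $8.6\times10^6$ |

The first two rows use the hardware of the single-photon scheme in Ref. [1]. They already improve its factor of 7, by avoiding the readout in key rounds and by pairing.

For these detectors, Eq. (10) limits every one-station protocol to $K/C<2.2\times10^6$, even with perfect sources. With 5 ns, the shortest window considered in Ref. [1], the limit is $3.5\times10^6$. The last row exceeds both limits while using the imperfect NV emitters.

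### B. Scaling with the dark-count probability

Fix $n$, $a>0$ and $V>0$, and take $b=1$. As $\nu$ and $p$ tend to zero, $\Phi$ tends to $f(V^2)>0$. We can therefore fix a small $\nu$ for which $\Phi$ stays bounded away from zero as $p\to0$. Equations (8) and (12) then give

$$\sup\frac KC=\Theta(p^{-n}),\tag{13}$$

where the supremum is over all passive chains of $n$ stations whose arms differ by at most a factor of 2 at each station. The exponent is attained for any nonzero emitter efficiency.

Suppose now that $V$ does not decrease with $n$, as with perfect phase stabilization. Take $x=a^2/32$, so that $\nu=64p/a^2$. Take $n=\lfloor\epsilon/\sqrt\nu\rfloor$, with $\epsilon$ a small constant depending on $V$. By Eq. (6), $\Phi$ again stays bounded away from zero.

Each station then contributes a factor $8(1-2x)^3>6.5$ to Eq. (8), so

$$R/C\ge\exp\big[\Omega(p^{-1/2})\big].\tag{14}$$

A single station gives only $O(1/p)$.

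### C. Runtime

At the 8.5 μs per attempt assumed in Ref. [1], the one-station rows correspond to a secret bit about every 35 s. The two-station rows correspond to about one bit in eight to ten months. The rows with $n\ge2$ therefore show what this hardware permits per channel use. They are not proposals for an experiment.

### D. Discussion and future outlook

Like the model of Ref. [1], ours omits spin-initialization errors, multiphoton emission and partial distinguishability of the photons. These effects would matter more in longer chains. We have also not treated finite-size effects.

The upper bounds do not cover number-resolving detectors or active stations such as those of Refs. [12,13]. The constants in Eq. (13) remain open, and we have no upper bound that matches Eq. (14).

## VII. Conclusions

We determined the order of the largest advantage that passive, storage-free chains have over direct transmission. It is $p^{-n}$ for $n$ stations, and single-photon emitters attain it. With near-term NV parameters, the previously reported factor of 7 rises to 17–45 with one station. With seven stations and a calibrated readout it rises to $8.6\times10^6$, which no one-station protocol with the same detectors can reach. At high loss, the standard twin-field station also stays below 27% of the single-repeater bound for every source.

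## Appendix A: The heralded state

### Populations

Each intermediate photon is detected on the left with probability $x$, detected on the right with probability $x$, or lost. A lost photon occupies environment modes that belong to its own source.

Fix the bits $i,j$. The set of lost photons and the photon number at each station determine every photon's direction, as one sees by counting from the left. Different assignments therefore do not interfere.

A station that receives no photon is accepted with probability $2p(1-p)$. A station that receives one or two photons is accepted with probability $1-p$, because two photons leave by the same port. With $s_{A,B}=q_{A,B}/(1-q_{A,B})$, we obtain

$$w_{ij}=N s_A^is_B^j\,u_{ij},\qquad N=\frac{(1-p)^n}{(1+s_A)(1+s_B)} .$$

Here $u_{ij}$ is the sum over assignments, with a factor $2p$ for each empty station. Tracking whether the current station receives a photon from its left gives $u_{ij}=\beta_jT^{n-1}\alpha_i$, where

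$$T=\begin{pmatrix}x+2p(1-2x)&1-x\\2px&x\end{pmatrix},\qquad\alpha_0=\binom10,\qquad\alpha_1=\binom{1-x}{x},$$

$$\beta_0=(2p,\ 1),\qquad\beta_1=\big(x+2p(1-x),\ 1\big).$$

We have $\det T=x^2(1-2p)$. The columns $\alpha_0,\alpha_1$ have determinant $x$, and the rows $\beta_0,\beta_1$ have determinant $-x(1-2p)$. Therefore

$$u_{01}u_{10}-u_{00}u_{11}=(1-2p)^nx^{2n}.\tag{A1}$$

Replace $1-x$ and $1-2x$ by 1 everywhere, and call the results $\bar u_{ij}$. Then $u_{ij}\le\bar u_{ij}$. Each factor that changes is entrywise at least $1-2x$ times its replacement, so

$$u_{01}\ge(1-2x)^n\bar u_{01},\qquad u_{10}\ge(1-2x)^n\bar u_{10}.$$

Rescaling the second vector component by $x$ gives

$$\begin{pmatrix}\bar u_{01}&\bar u_{11}\\\bar u_{00}&\bar u_{10}\end{pmatrix}=x^n\begin{pmatrix}1+\nu&1\\\nu&1\end{pmatrix}^{n}\begin{pmatrix}1&1\\0&1\end{pmatrix}=x^n\begin{pmatrix}c_n&U_{n+1}\\\nu U_n&c_n\end{pmatrix}.$$

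The last equality follows by induction from $c_0=1$, $U_0=0$ and

$$U_{k+1}=U_k+c_k,\qquad c_{k+1}=c_k+\nu U_{k+1}.$$

By Pascal's rule the solution is $U_k=\sum_j\binom{k+j}{2j+1}\nu^j$, with $c_n$ equal to the polynomial $c$ of Eq. (6). The inequality in Eq. (6) follows from $\binom{n+j}{2j}\le(n+\frac12)^{2j}/(2j)!$.

Since $U_{n+1}=\sum_{k\le n}c_k$, we have $2\le U_{n+1}\le(n+1)c$. Taking determinants gives $\nu U_nU_{n+1}=c^2-1$, so $\nu U_n\le(c^2-1)/2\le c^2-c$. In summary,

$$u_{00}\le(c^2-c)x^n,\qquad u_{11}\le(n+1)c\,x^n,\qquad(1-2x)^nc\,x^n\le u_{01},u_{10}\le c\,x^n.\tag{A2}$$

### Coherence

A term that connects the bits 10 and 01 must have the same lost photons and the same detector occupations in both branches. In particular, Alice's photon is detected in the first branch and Bob's in the second.

Now count the photons detected to the left of any intermediate source. The two counts agree only if that source's photon travels right in the first branch and left in the second. So only this pair of assignments contributes.

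Each of the $2^n$ click patterns contributes $(x/2)^n$, with a known sign. Including the phase noise and Eq. (2), the certified coherence is

$$\zeta=N\sqrt{s_As_B}\,x^nV .$$

Together with Eqs. (A1) and (A2), this gives $\lambda\le\bar\lambda$ and $v\ge\bar v$.

### Emission probabilities

Choose

$$s_B=\frac1{\sqrt{n+2}},\qquad s_A=\frac{c-1+s_B}{1+(n+1)s_B}.$$

By Eq. (A2), both $W_0$ and $W_1$ are at most $Nx^nc\,s_A[1+(n+1)s_B]$. Moreover, $(1+s_A)[1+(n+1)s_B]=c+(n+2)s_B$. Using $c\ge1$ and $p\le2x$, we find

$$\frac{w_{01}w_{10}}{\max(W_0,W_1)}\ge\frac{(1-p)^n(1-2x)^{2n}x^n\,s_Bc}{(1+s_B)[c+(n+2)s_B]}\ge\frac{(1-2x)^{3n}x^n}{(1+\sqrt{n+2})^2}.$$

The functions $f$ and $g$ are increasing. Inserting these bounds into Eqs. (4) and (5), and using Eq. (3), proves Result 1.

## Appendix B: Yield and secret-key fraction

Give the eavesdropper Eve a purification $\sum_{ij}|ij\rangle|e_{ij}\rangle$ of each kept round. Then $\langle e_{ij}|e_{ij}\rangle=w_{ij}$ and $|\langle e_{01}|e_{10}\rangle|\ge\zeta$.

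Conditioned on Alice's bits, the rounds are independent. Exchanging her two bits within a pair changes neither the probability of her string nor that of the announced pairing. Given the announcement, the pairs are therefore independent, each with a uniformly random orientation.

Asymptotically there are $\min(W_0,W_1)$ pairs per round. Bob keeps a pair in two cases:

- The pair is *correct*, with bits 01 and 10. This has probability $w_{01}w_{10}/(W_0W_1)$.
- The pair is *wrong*, with bits 00 and 11. This has probability $w_{00}w_{11}/(W_0W_1)$.

A block passes step 5 if its pairs are all correct or all wrong. This has probability $(1+\lambda^b)/(1+\lambda)^b$, which proves Eq. (4).

Alice's raw bit $Z_A$ is uniform. Bob's guess $Z_B$ is wrong with probability $e=\lambda^b/(1+\lambda^b)$, independently of $Z_A$.

Tell Eve whether each block is correct, which can only lower her uncertainty. In a correct block she holds a product of $b$ vectors $|e_{01}\rangle$ and $b$ vectors $|e_{10}\rangle$. Flipping $Z_A$ exchanges the two kinds of vector. Her two normalized states are thus pure, with overlap at least $v^{2b}$, and

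$$H(Z_A|E)\ge(1-e)f(v^{2b}).$$

The Devetak–Winter rate [16] is $H(Z_A|E)-H(Z_A|Z_B)$, and $H(Z_A|Z_B)=h(e)$. Since $(1+\lambda^b)h(e)=g(\lambda^b)$, Eq. (5) follows.

## Appendix C: Tools for the upper bounds

### Entanglement gained per round

In one round, the chain acts on the two outgoing modes as a measurement $\mathcal M=\{M_z\}$ with a public outcome. The following argument is standard [17]. Here $D$ is the relative entropy, and all states include Alice's and Bob's memories.

**Lemma.** Suppose that, in every round and for every separable $\sigma$, there is a separable $\sigma'$ such that

$$D(\mathcal M(\rho)\|\sigma')\le D(\rho\|\sigma)+\kappa\quad\text{for all }\rho .$$

Then $K\le\kappa$.

*Proof.* The relative entropy of entanglement starts at zero and does not grow under local operations and classical communication. By hypothesis it is at most $m\kappa$ after $m$ rounds.

A secure protocol for $\ell$ key bits can be purified so that its output passes a privacy test with probability at least $1-\varepsilon$, where $\varepsilon\to0$. Every separable state passes this test with probability at most $2^{-\ell}$ [18]. Data processing then gives $(1-\varepsilon)\ell-1\le m\kappa$. ∎

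### Detectors in phase space

We use a phase-space representation of threshold detectors, as in Ref. [19]. Let $\pi_k(r)=e^{-r}r^k/k!$. For a function $u$, define

$$[u]=\frac1\pi\int u(|\alpha|^2)\,|\alpha\rangle\langle\alpha|\,d^2\alpha .$$

This operator is diagonal in the Fock basis, with entries $\int_0^\infty u\,\pi_k\,dr$.

A beam splitter maps products of coherent states to products of coherent states. Hence, for $u,u'\ge0$, the operator $[u]\otimes[u']$ on its outputs is separable with respect to its inputs.

Any surplus loss in the weaker arm can be absorbed into the sender. Both arms then have transmissivity $t$, and this loss commutes with the beam splitter. A detector whose mode contains $k$ photons before the loss clicks with probability

$$m_k=1-(1-p)(1-t)^k .$$

Direct integration shows that the click operator is $[\gamma]$, with

$$\gamma(r)=1-(1-p)(1+\xi)e^{-\xi r},\qquad\xi=\frac t{1-t}.\tag{C1}$$

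The function $\gamma$ is increasing, is less than 1, and is nonnegative for $r\ge1$.

### Arms below the dark-count level

A detector with dark counts is equivalent to a quantum-limited amplifier of gain $G=1/(1-p)$ followed by a noiseless detector. The two identical amplifiers of a station commute with its beam splitter.

Loss $t$ followed by gain $G$ is entanglement breaking when $t\le1-1/G=p$ [20]. One such arm makes every $M_z$ separable. The lemma then applies with $\kappa=0$, so $K=0$.

## Appendix D: One station

We compare the real station with a separable one. It heterodynes each output mode. Given an outcome $\alpha$ with $r=|\alpha|^2$, it reports a click with probability $\gamma(r)$ if $r>r_c=13/4$, and never otherwise. Its click probability on $k$ photons is

$$\tilde m_k=m_k-\int_0^{r_c}\gamma\,\pi_k\,dr .$$

Both stations can be implemented by measuring the two output photon numbers and then adding independent classical noise for each detector. Let $\sigma'$ be the output of the separable station on $\sigma$. By data processing and the chain rule, the lemma applies with

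$$\kappa\ln2=2\sup_k\,d(m_k\|\tilde m_k),$$

where $d$ is the binary relative entropy in nats. Dark counts can be added to both stations by the same post-processing, so it suffices to treat $p=0$.

Let $t\le10^{-3}$. Taylor's theorem gives $|\gamma(r)/\xi-(r-1)|\le0.0053$ on $[0,r_c]$. Define

$$P_k=\int_0^{r_c}\pi_k\,dr,\qquad\mu_k=m_k/\xi,\qquad\Delta_k=(m_k-\tilde m_k)/\xi .$$

Then

$$|\Delta_k-(k+1)P_{k+1}+P_k|\le0.0053,\qquad\mu_k\ge k-k(k+1)t/2 .$$

The values of $P_0,\dots,P_4$ are $0.96123$, $0.83521$, $0.63043$, $0.40859$ and $0.22835$.

**Case $k\le3$.** Applying $\ln y\le y-1$ to the no-click term gives

$$\frac{d(m_k\|\tilde m_k)}\xi\le\Big[\mu_k\ln\frac{\mu_k}{\mu_k-\Delta_k}-\Delta_k\Big]+\frac{\xi\Delta_k^2}{1-\tilde m_k}.$$

For $k=0$ the bracket equals $-\Delta_0$. For $k=1,2,3$ we have $0<\Delta_k<\mu_k$, so the bracket increases with $\Delta_k$ and decreases with $\mu_k$. Using $\mu_k\ge k-0.006$, we obtain:

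| $k$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Bound on $\lvert\Delta_k\rvert$ | 0.1314 | 0.4310 | 0.6007 | 0.5102 |
| Bound on the bracket | 0.1314 | 0.1341 | 0.115 | 0.050 |

The remaining term is below $0.0004$.

**Case $k\ge4$.** Here $|\Delta_k|\le2.26P_k$, with $P_k\le P_4$. Also $1-\tilde m_k\ge P_k$, because outcomes with $r\le r_c$ never give a click. The simulated response increases with $r$, so $\tilde m_k\ge\tilde m_4\ge3.47\xi$. The $\chi^2$ bound on $d$ gives

$$\frac{d(m_k\|\tilde m_k)}\xi\le\frac{(2.26P_4)^2}{3.47}+2.26^2\,\xi P_4<0.08 .$$

In both cases $d\le0.1345\,\xi<0.135\,t$. This proves Eq. (9).

**The advantage.** Let $t'\le t$ be the transmissivity of the weaker arm, so that $\eta=tt'/p_{\rm det}^2$. By Appendix C we may assume $t'>p$.

If $t\le10^{-3}$, then Eq. (9) and $C\ge\eta/\ln2$ give $K/C\le0.27p_{\rm det}^2/t'<0.27p_{\rm det}^2/p$.

If $t>10^{-3}$, we use the capacity of the weaker arm [7]:

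$$K\le-\log_2(1-t')\le-\log_2(1-t'^2)+t'/\ln2 .$$

The first term is at most $C$, and $C\ge tt'/\ln2$. Hence $K/C\le1+1/t<1001$, which proves Eq. (10).

## Appendix E: Any number of stations

### Splitting one station

Consider a station with $t>p$, and put $\Lambda=\ln(t/p)$. We claim that each of its four measurement operators can be written as $F_z+Q_z$, where $F_z$ is separable, $Q_z\ge0$ and

$$\sum_z\|Q_z\|\le\omega:=4t(5+4\Lambda).\tag{E1}$$

For $t>1/2$ we can take $F_z=0$, since then $\omega>4$.

For $t\le1/2$, Eq. (C1) gives $\gamma(r)\le p+\xi r\le t(1+2r)$. Put $r_*=2+2\Lambda$, and split the click operator as

$$[\gamma]=F+Q,\qquad F=[\gamma\,1_{r>r_*}],\qquad Q=[\gamma\,1_{r\le r_*}].$$

The vacuum entry of $Q$ satisfies

$$Q_{00}=p-\int_{r_*}^\infty\gamma\,e^{-r}dr\ge p-t(7+4\Lambda)e^{-2-2\Lambda}\ge0 ,$$

because $(7+4\Lambda)e^{-\Lambda}\le7<e^2$.

The function $\gamma$ changes sign once, at some $r_0\in(0,1]$. Thus $\gamma(r)(r^k-r_0^k)\ge0$, which gives $k!\,Q_{kk}\ge r_0^kQ_{00}\ge0$. Since $\gamma$ is increasing,

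$$0\le Q\le\gamma(r_*)\,\mathbb 1\le t(5+4\Lambda)\,\mathbb 1 .$$

The operator $F$ and the no-click operator $[1-\gamma]$ have nonnegative symbols. Their tensor products are therefore separable, and we take these as the $F_z$. The remainders are:

- zero, if neither detector clicks;
- $Q\otimes[1-\gamma]$ and $[1-\gamma]\otimes Q$, for the two single clicks;
- $Q\otimes[\gamma]+F\otimes Q$, for a double click.

They are positive, and their norms sum to at most $4\|Q\|$. This proves Eq. (E1).

### Joining the stations

The operator $M_z$ of the chain is obtained by contracting the tensor product of the station operators with the source states. Expand this product using the splitting above.

A term that contains a separable factor at any station is separable between Alice and Bob. Indeed, that factor is a mixture of products of positive operators. The parts of the chain on its two sides then contract separately to positive operators.

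The only other term contains the remainders of all $n$ stations. It is at most $\prod_j\|Q^{(j)}_{z_j}\|$ times the identity. Replacing it by this multiple of the identity gives separable operators $S_z\ge M_z$ with

$$\sum_zS_z\le\Big(1+\prod_j\omega_j\Big)\mathbb 1 .$$

Let $\sigma'$ be the normalized output of $\{S_z\}$ on a separable state $\sigma$. It is separable, and $\mathcal M(\sigma)\le(1+\prod_j\omega_j)\sigma'$. Operator monotonicity of the logarithm and data processing give

$$D(\mathcal M(\rho)\|\sigma')\le D(\rho\|\sigma)+\log_2\Big(1+\prod_j\omega_j\Big).$$

The lemma now yields Eq. (11).

Finally, let $t_j'>p$ be the weaker arm at station $j$. Since $\eta\ge\prod_jt_jt_j'$, we have

$$\frac KC\le\prod_j\frac{4(5+4\Lambda_j)}{t_j'} .$$

The general bound follows from $\Lambda_j\le\ln(1/p)$. If $t_j'\ge t_j/2$, each factor is at most $8(5+4\Lambda_j)e^{-\Lambda_j}/p\le40/p$. This proves Eq. (12).
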